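\documentclass[11pt,a4paper]{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{txfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{exam}[theorem]{Example}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ls}{\leqslant}
\newcommand{\gs}{\geqslant}
\newcommand{\ip}[2]{\left<{#1},{#2}\right>}
\newcommand{\meas}{\mathfrak{m}}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\bD}{{\bf\Delta}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\midp}{mid}

\title[Lipschitz regularity up to the boundary]{Lipschitz regularity up to the boundary for harmonic maps from $RCD(K,N)$-spaces to $CAT(0)$-spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

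\begin{document}

\begin{abstract}
We prove that harmonic maps from $RCD(K,N)$ spaces into $CAT(0)$ spaces are Lipschitz continuous up to the boundary, under Dini conditions on the domain and on the data. Neither condition can be dropped. On Euclidean domains we obtain a Kellogg theorem for arbitrary $CAT(0)$ targets, with metric differentiability at every boundary point.
\end{abstract}

\maketitle

\section{Introduction}

The theory of harmonic maps into singular spaces of non-positive curvature began with Gromov--Schoen \cite{GS92}, Korevaar--Schoen \cite{KS93} and Jost \cite{Jost97}. Gigli and Tyulenev \cite{GT21} developed it for source spaces satisfying the $RCD(K,N)$ condition.

Throughout, $(X,d,\meas)$ is an $RCD(K,N)$ space with $K\ls0$ and $1<N<\infty$, $\Omega\subset X$ is a bounded domain with $\meas(X\setminus\Omega)>0$, and $(Y,d_Y)$ is a complete $CAT(0)$ space. For $w\in W^{1,2}(\Omega,Y)$, the Korevaar--Schoen energy has a unique minimizer in
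$$W^{1,2}_w(\Omega,Y):=\big\{u\in W^{1,2}(\Omega,Y):\ d_Y(u,w)\in W^{1,2}_0(\Omega)\big\}.$$
It is called the \emph{harmonic map} with data $w$.

In the interior, harmonic maps are Lipschitz continuous. This is due to Korevaar--Schoen \cite{KS93} on manifolds, to Zhang--Zhu \cite{ZZ18} on Alexandrov spaces, and to Mondino--Semola \cite{MS23} and Gigli \cite{Gig23} on $RCD$ spaces. Han and Wang \cite{HW26} recently extended the interior estimate to maps which minimize the energy only up to summable errors.

At the boundary less is known. For Lipschitz data, Serbinowski \cite{Ser94} obtained every H\"older exponent below one on $C^1$ domains of a manifold. On $RCD$ spaces the following results are available; see \cite{LZZ26} for their parabolic versions. We write $\delta(x):=d(x,\partial\Omega)$.

\begin{theorem}[Zhang--Zhu \cite{ZZ24,ZZ25}]\label{thm-ZZ}
Let $u$ be the harmonic map with data $w\in Lip(\overline\Omega,Y)$.

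(A) If $\meas(B_r(\xi)\setminus\Omega)\gs\lambda\meas(B_r(\xi))$ for some $\lambda>0$, all $\xi\in\partial\Omega$ and all small $r$ (the exterior density condition), then $u$ is H\"older continuous on $\overline\Omega$ and $u=w$ on $\partial\Omega$.

(B) Under a uniform exterior ball condition, $u\in C^\alpha(\overline\Omega,Y)$ for all $\alpha<1$.

(C) If moreover $\Omega$ has finite perimeter and ${\rm Per}_\Omega(B_r(\xi))\ls C\meas(B_r(\xi))/r$ for all $\xi\in\partial\Omega$ and $r<\diam\Omega$, then ${\rm Lip}\,u(x)\ls C\log\big(2e\diam\Omega/\delta(x)\big)$.
\end{theorem}

All these estimates fall short of the interior regularity, and for Lipschitz data they must. In the smooth theory the loss disappears when the domain and the data are more regular. This is Kellogg's theorem for harmonic functions \cite{Kel31,Wid67}, and the theorem of Schoen--Uhlenbeck \cite{SU83} for maps between manifolds. To our knowledge no such result has been available for general $CAT(0)$ targets, even when $\Omega$ is a Euclidean ball. The classical proofs subtract the Taylor polynomial of the data, which has no meaning in $Y$. The proofs of Theorem \ref{thm-ZZ} compare $u$ with a constant map, and so cannot detect any regularity of $w$ beyond Lipschitz.

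In this paper we prove Lipschitz regularity up to the boundary. We begin with two moduli, which measure the $C^1$ regularity of the domain and of the data.

\begin{defn}\label{def-ext}
A non-decreasing function $\eps:(0,R_0]\to(0,1]$ is an \emph{exterior modulus} of $\Omega$ if for all $\xi\in\partial\Omega$ and $t\in(0,R_0]$ there is $y\in X$ such that
\begin{equation}\label{eq-ext}
B_{t/\eps(t)}(y)\cap\Omega=\emptyset\qquad{\rm and}\qquad d(\xi,y)\ls \frac{t}{\eps(t)}+t\eps(t).
\end{equation}
We set $\eps(t)=1$ for $t>R_0$. The domain satisfies the \emph{exterior Dini condition} if it has an exterior modulus with $\int_0^1\eps(t)\,dt/t<\infty$.
\end{defn}

The exterior ball condition with radius $R_0$ gives $\eps(t)=t/R_0$. A $C^{1,\omega}$ domain in $\R^n$ has $\eps=C\omega$ (Section \ref{sec-kellogg}).

\begin{defn}\label{def-beta}
For $w\in Lip(\overline\Omega,Y)$, $\xi\in\partial\Omega$ and $r>0$, put
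$$\beta_w(\xi,r):=\frac1r\,\inf_v\ \sup_{\Omega\cap B_r(\xi)}d_Y(w,v),$$
where $v$ ranges over the locally harmonic maps $\Omega\cap B_r(\xi)\to Y$ (see Section \ref{sec-maps}).
\end{defn}

Thus harmonic maps take the place of Taylor polynomials of degree one. Our main result is the following.

\begin{theorem}\label{thm-main}
Let $\eps$ be an exterior modulus of $\Omega$, let $w:\overline\Omega\to Y$ be $L$-Lipschitz, and let $u$ be the harmonic map with data $w$. Put $R:=8\diam\Omega$.

(A) If $x\in\Omega$ and $\xi\in\partial\Omega$ is a nearest point to $x$, then
\begin{equation}\label{eq-main}
{\rm Lip}\,u(x)\ls CL+C\int_{\delta(x)}^{R}\beta_w(\xi,s)\exp\Big(C\int_{\delta(x)}^{s}\frac{\eps(\tau)}{\tau}d\tau\Big)\frac{ds}{s},
\end{equation}
where $C$ depends only on $N,K$ and $\diam\Omega$.

(B) Suppose that $\Omega$ satisfies the exterior Dini condition. Then $u\in Lip(\overline\Omega,Y)$ if and only if $w|_{\partial\Omega}$ has an extension $\tilde w\in Lip(\overline\Omega,Y)$ with
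$$[\tilde w]:=\sup_{\xi\in\partial\Omega}\int_0^R\beta_{\tilde w}(\xi,s)\frac{ds}{s}<\infty.$$
In this case ${\rm Lip}(u)\ls C({\rm Lip}(\tilde w)+[\tilde w])$, where $C$ depends also on $\int_0^R\eps(t)\,dt/t$.
\end{theorem}

\begin{remark}\label{rem-main}
Constant maps are harmonic, so $\beta_w\ls L$. Hence \eqref{eq-main} gives Theorem \ref{thm-ZZ}(C) under the exterior Dini condition alone. The proof gives Theorem \ref{thm-ZZ}(B) whenever $\eps(t)\to0$, which includes all $C^1$ domains in $\R^n$. For scalar equations in $\R^n$, the Dini condition and the exponential factor are known; see \cite{Wid67,LXZ19,TL24}.
\end{remark}

The necessity in (B) is immediate, since one may take $\tilde w=u$. The content is the sufficiency, and the next two results give conditions which can be checked on the data. We write $E_D$ for the energy on $D$.

\begin{corollary}\label{cor-tension}
Let $\Omega$ satisfy the exterior Dini condition, and let $w$ be Lipschitz near $\overline\Omega$. Suppose that there is a neighborhood $U$ of $\partial\Omega$ such that, for all balls $B=B_s(z)\subset U$ and all $w'\in W_w^{1,2}(B,Y)$, one of the following holds.

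(i) $E_B(w)\ls E_B(w')+\omega(s)^2\meas(B)$, for a fixed non-decreasing $\omega$ with $\int_0^1\omega(s)\,ds/s<\infty$.

(ii) $E_B(w)\ls E_B(w')+2\int_Bf\,d_Y(w,w')\,d\meas$, for a fixed $f\in L^p(U)$ with $p>\max\{N,2\}$.

\noindent Then the harmonic map with data $w$ is Lipschitz continuous on $\overline\Omega$.
\end{corollary}

Condition (ii) is the variational form of the statement that the tension field of $w$ is in $L^p$. For $Y=\R$ it says that $|\Delta w|\ls f$.

On Euclidean domains we can work with data given only on $\partial\Omega$, under a purely metric hypothesis. A \emph{modulus} is a concave increasing function $\omega$ on $[0,\infty)$ with $\omega(0)=0$. We denote by $\midp(P,Q)$ the midpoint of $P,Q\in Y$.

\begin{defn}\label{def-C1}
Let $S\subset\R^n$. A map $\varphi:S\to Y$ is in $C^{1,\omega}(S,Y)$, with constant $A$, if for all $x,y,z\in S$,
$$d_Y\big(\varphi(z),\midp(\varphi(x),\varphi(y))\big)\ls A\Big(|x-y|\,\omega(|x-y|)+\Big|z-\frac{x+y}2\Big|\Big).$$
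\end{defn}

Taking $x=y$ shows that $\varphi$ is $A$-Lipschitz. If $Y=\R^k$, $\omega(r)=r^\alpha$ with $0<\alpha<1$, and $S$ is a compact $C^{1,\alpha}$ hypersurface, this is the usual class $C^{1,\alpha}$. The class also contains maps through singular points of $Y$. For example, the map from the disc to a tripod given by $|{\rm Re}\,z^{3/2}|$ is of class $C^{1,1/2}$.

\begin{theorem}\label{thm-kellogg}
Let $\omega$ be a modulus such that
\begin{equation}\label{eq-dinistar}
\int_0^1\frac{\omega^*(r)}{r}dr<\infty,\qquad{\rm where}\quad \omega^*:=\omega\sqrt{\log(e+1/\omega)}.
\end{equation}
Let $\Omega\subset\R^n$, $n\gs2$, be a bounded $C^{1,\omega}$ domain, and let $\varphi\in C^{1,\omega}(\partial\Omega,Y)$. Then the harmonic map $u$ with boundary values $\varphi$ has the following properties.

(A) $u$ is Lipschitz continuous on $\overline\Omega$.

(B) For every $\xi\in\partial\Omega$ there is a Euclidean seminorm $|\cdot|_\xi$ on $\R^n$ such that
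$$d_Y\big(u(x),u(y)\big)=|x-y|_\xi+o\big(|x-\xi|+|y-\xi|\big)\qquad{\rm as}\ \ x,y\to\xi\ \ {\rm in}\ \ \overline\Omega.$$
\end{theorem}

By (B), the blow-up of $u$ at any boundary point is affine, and the metric normal derivative exists everywhere on $\partial\Omega$.

\begin{remark}
Condition \eqref{eq-dinistar} holds for $\omega(r)=r^\alpha$, and for $\omega(r)=|\log r|^{-a}$ near $0$ with any $a>1$. The next example shows that the theorem fails for $a=1$. We do not know whether $\omega^*$ can be replaced by $\omega$ in \eqref{eq-dinistar}. No such loss occurs in Theorem \ref{thm-main} or Corollary \ref{cor-tension}.
\end{remark}

\begin{exam}
The following classical examples have $Y=\R$ and $\omega(r)=|\log r|^{-1}$ near $0$.

(1) Let $\Omega$ be the unit disc, and let $w\gs0$ equal $|z-1|\,\omega(|z-1|)$ near $z=1$ and be smooth elsewhere. Then $w\in C^{1,\omega}$ and $\beta_w\ls C\omega$. By the Poisson formula and Fatou's lemma,
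$$\liminf_{r\to1}\frac{u(r)-u(1)}{1-r}\gs\frac1\pi\int_{|\zeta|=1}\frac{w(\zeta)}{|\zeta-1|^2}|d\zeta|=\infty.$$

(2) Let $u={\rm Im}(-z\log z)$, with $-\pi/2<\arg z<3\pi/2$. Near $0$, the set $\{u>0\}$ is a $C^{1,\omega}$ domain on whose boundary $u$ vanishes, while $u(it)=t\log(1/t)$.

Thus neither Dini condition in Theorem \ref{thm-main}(B) can be dropped.
\end{exam}

The proof of Theorem \ref{thm-main} follows the scheme of approximation at dyadic scales of Campanato and Caffarelli \cite{Caf89}. Harmonic maps cannot be added, but the distance between two of them is subharmonic. We therefore change the comparison map at each scale, and we add up the errors as scalar harmonic functions.

The main difficulty in Theorem \ref{thm-kellogg} is to find comparison maps, since $Y$ may contain no flat near the image of $\varphi$. We prove that a map with small second differences is close to a harmonic map (Proposition \ref{prop-whitney}), in analogy with Whitney's theorem \cite{Whi57}. It rests on a quadratic bound for the energy excess of almost geodesic curves (Lemma \ref{lem-curve}). The use of energy gaps of harmonic replacements is close to that in \cite{HW26}.

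The paper is organized as follows. Section 2 collects the facts needed on $RCD$ spaces, and Section 3 those on harmonic maps. Section 4 proves Theorem \ref{thm-main} and Corollary \ref{cor-tension}. Section 5 proves Theorem \ref{thm-kellogg}.

\section{Preliminaries}

The space $X$ is proper and geodesic. It is locally doubling and supports a local Poincar\'e inequality, and $\meas(B_s(z))\gs cs^N$ for $s\ls1$ and $z$ in a bounded set.

For an open set $D$ and $f\in W^{1,2}_{\rm loc}(D)$, we write $\bD f\gs F$ if $-\int\ip{\nabla f}{\nabla\phi}d\meas\gs\int F\phi\,d\meas$ for all non-negative Lipschitz $\phi$ with compact support in $D$. If $F\gs0$ is a constant and $\bD f\gs-F$, then $\bD f^+\gs-F$. A \emph{subharmonic function} will mean a continuous $f$ with $\bD f\gs0$.

We use the following standard facts; see \cite{BB11} for (P1)--(P3), \cite{Bjo02} for (P4), and \cite{Gig15} for (P5).

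\begin{enumerate}
\item[(P1)] Let $D\neq X$ be bounded and open, and let $f$ be subharmonic on $D$. If $\limsup f\ls0$ at every point of $\partial D$, then $f\ls0$.
\item[(P2)] If $f\gs0$ is subharmonic on a small ball $B_s(z)$, then $f(z)^2\ls C\fint_{B_s(z)}f^2d\meas$.
\item[(P3)] For small $s$ and $f\in W^{1,2}_0(B_s(z))$, we have $\int f^2d\meas\ls Cs^2\int|\nabla f|^2d\meas$.
\item[(P4)] If a bounded open set $D$ satisfies the exterior density condition and $\chi$ is Lipschitz, there is $h\in C(\overline D)$, harmonic in $D$, with $h=\chi$ on $\partial D$.
\item[(P5)] The function $d_y:=d(y,\cdot)$ satisfies $|\nabla d_y|=1$ almost everywhere, and
$$\bD d_y\ls C_0\big(1+1/d_y\big)\quad{\rm on}\ X\setminus\{y\},\qquad C_0=C_0(N,K)\gs1.$$
The chain rule holds for the measure-valued Laplacian.
\end{enumerate}

A domain with an exterior modulus satisfies the exterior density condition. Indeed, let $y$ be as in \eqref{eq-ext}, and let $z$ be the point of a geodesic from $\xi$ to $y$ at distance $\min\{2t,d(\xi,y)\}$ from $\xi$. Then $B_t(z)\subset B_{3t}(\xi)\setminus\Omega$, and the doubling property applies.

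\section{Sobolev maps and comparison of harmonic maps}\label{sec-maps}

Let $D\subset X$ be bounded and open, and let $k$ be the essential dimension of $X$. By \cite{GT21}, a map $u\in W^{1,2}(D,Y)$ has an energy density
\begin{equation}\label{eq-density}
e_u(x)=(k+2)\lim_{r\to0}\fint_{B_r(x)}\frac{d_Y^2(u(x),u(y))}{r^2}d\meas(y),
\end{equation}
with convergence in $L^1_{\rm loc}(D)$. We put $E_D(u):=\int_De_u\,d\meas$. With this normalization, $e_f=|\nabla f|^2$ for real functions.

A continuous map $v:D\to Y$ is \emph{locally harmonic} if, for each open $D'\Subset D$, it belongs to $W^{1,2}(D',Y)$ and minimizes $E_{D'}$ among maps which agree with $v$ outside a compact subset of $D'$. Harmonic maps are locally harmonic. By \cite{MS23,Gig23}, a harmonic map $u$ on $\Omega$ satisfies
\begin{equation}\label{eq-int}
{\rm Lip}\big(u|_{B_r(x)}\big)\ls\frac{C(N,K,\diam\Omega)}{r}\sup_{B_{2r}(x)}d_Y(u,P)
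\end{equation}
for all $P\in Y$, whenever $B_{2r}(x)\subset\Omega$.

In $Y$ we shall use the inequality
\begin{equation}\label{eq-cat}
d_Y^2\big(O,\midp(P,Q)\big)\ls\tfrac12d_Y^2(O,P)+\tfrac12d_Y^2(O,Q)-\tfrac14d_Y^2(P,Q),
\end{equation}
and the convexity of the distance between two geodesics.

The next lemma goes back to \cite[Section 2.4]{KS93} for smooth sources. We include a proof.

\begin{lemma}\label{lem-sub}
(1) If $u,v$ are locally harmonic on $D$, then $d_Y(u,v)$ is subharmonic on $D$.

(2) If $v$ is the harmonic map on $D$ with data $w$, then
$$\int_D|\nabla d_Y(w,v)|^2d\meas\ls2\big(E_D(w)-E_D(v)\big).$$
\end{lemma}

\begin{proof}
Let $u,v\in W^{1,2}(D,Y)$ and $g:=d_Y(u,v)$, and let $s\in W^{1,2}(D)$ satisfy $0\ls s\ls g$. Let $u_s(x)$ and $v_s(x)$ be the points of the geodesic $[u(x),v(x)]$ at distance $s(x)$ from $u(x)$ and from $v(x)$, respectively.

Fix $x,x'\in D$, and denote values at $x'$ by a prime. By Reshetnyak's comparison \cite[Theorem 2.1.2]{KS93}, there is a planar quadrilateral $UVV'U'$ with the same side lengths as $uvv'u'$, such that distances between points on its sides are at least the corresponding distances in $Y$. Put $W=V-U$, $W'=V'-U'$, $a=s/g$ and $b=s'/g'$, with $0/0=0$. Expanding the Euclidean squares gives
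\begin{align*}
d_Y^2(u_s,u_s')+d_Y^2(v_s,v_s')\ls{}& d_Y^2(u,u')+d_Y^2(v,v')\\
&-2\ip{aW-bW'}{(1-a)W-(1-b)W'}.
\end{align*}
Since $\ip{W}{W'}\ls gg'$, the last inner product is at least $(s-s')\big((g-s)-(g'-s')\big)$. Hence $u_s,v_s\in W^{1,2}(D,Y)$, and \eqref{eq-density} with polarization yields
\begin{equation}\label{eq-exch}
E_D(u_s)+E_D(v_s)\ls E_D(u)+E_D(v)-2\int_D\ip{\nabla s}{\nabla(g-s)}d\meas.
\end{equation}

For (1), let $\phi\gs0$ be Lipschitz with compact support. Apply \eqref{eq-exch} on a relatively compact neighborhood of its support, with $s=\min\{t\phi,g\}$ and $t>0$. Minimality gives
$$\int_{\{t\phi<g\}}\big(\ip{\nabla\phi}{\nabla g}-t|\nabla\phi|^2\big)d\meas\ls0.$$
Let $t\to0$, and recall that $\nabla g=0$ almost everywhere on $\{g=0\}$.

For (2), take $u=w$ and $s=g/2$. Then $u_s=v_s\in W^{1,2}_w(D,Y)$, so the left side of \eqref{eq-exch} is at least $2E_D(v)$.
\end{proof}

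Mean square approximation at all scales implies uniform approximation.

\begin{lemma}\label{lem-sup}
Let $r$ be small and let $w:B_{3r}(\xi)\to Y$ be continuous. Suppose that for all $z\in B_r(\xi)$ and $s\ls2r$ there is a locally harmonic map $v_{z,s}$ on $B_s(z)$ with
$$\fint_{B_s(z)}d_Y^2(w,v_{z,s})\,d\meas\ls\sigma^2s^2.$$
Then $d_Y(w,v_{\xi,2r})\ls C\sigma r$ on $B_r(\xi)$.
\end{lemma}

\begin{proof}
Fix $z\in B_r(\xi)$. Put $s_j=2^{1-j}r$, $v_0=v_{\xi,2r}$, and $v_j=v_{z,s_j}$ for $j\gs1$. The function $d_Y(v_j,v_{j+1})$ is subharmonic on $B_{s_{j+1}}(z)$. By doubling, its mean square on this ball is at most $C\sigma^2s_j^2$. So (P2) gives $d_Y(v_j(z),v_{j+1}(z))\ls C\sigma s_j$. Applying (P2) to $d_Y(v_j,w(z))$ shows that $v_j(z)\to w(z)$. Now sum over $j$.
\end{proof}

\section{Boundary regularity on $RCD$ spaces}

In this section $\eps$ is an exterior modulus of $\Omega$. Unless stated otherwise, constants depend only on $N,K$ and $\diam\Omega$. For $t\ls r$ we write
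$$\Lambda(t,r):=\exp\Big(C_1\int_t^r\frac{\eps(\tau)}{\tau}d\tau\Big),\qquad C_1:=\frac{4C_0}{\log2}.$$

\subsection{Boundary estimates for subharmonic functions}

In the first lemma it is essential that only a factor $1+O(\eps(t)+t)$ is lost at the scale $t$.

\begin{lemma}\label{lem-barrier}
Let $G\in C(\overline\Omega)\cap W^{1,2}_{\rm loc}(\Omega)$ be non-negative and vanish on $\partial\Omega$. Suppose that $\bD G\gs-F$ for a constant $F\gs0$. Put $M(t):=\sup\{G(x):x\in\Omega,\ \delta(x)\ls t\}$. Then
$$\frac{M(t)}t\ls C\Lambda(t,r)\Big(\frac{M(r)}r+Fr\Big),\qquad 0<t\ls r\ls R.$$
\end{lemma}

\begin{proof}
Put $A(t):=M(t)/t$ and $\kappa(t):=C_0(\eps(t)+t)$. We claim that
\begin{equation}\label{eq-step}
A(t/2)\ls\big(1+4\kappa(t)\big)A(t)+2Ft.
\end{equation}
If $\kappa(t)\gs1/4$, this follows from $M(t/2)\ls M(t)$. So assume that $\kappa:=\kappa(t)<1/4$. Then $t\ls R_0$ and $\eps:=\eps(t)<1/4$.

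Let $x\in\Omega$ satisfy $\delta(x)\ls t/2$. Let $\xi$ be a nearest boundary point to $x$, and let $y$ be given by \eqref{eq-ext}. Put $\rho:=d_y-t/\eps$. Then
$$\rho\gs\delta\ \ {\rm on}\ \overline\Omega,\qquad \rho(x)\ls t\big(\tfrac12+\eps\big)<t,\qquad \bD\rho\ls\frac\kappa t\ \ {\rm on}\ \Omega.$$
The first inequality holds because a geodesic from a point of $\Omega$ to $y$ leaves $\Omega$ no later than it reaches $\overline{B_{t/\eps}(y)}$. The last one is (P5).

On $D:=\Omega\cap\{\rho<t\}$ consider
$$\Psi:=A(t)\rho+a\Big(t\rho-\frac{\rho^2}2\Big),\qquad a:=2\Big(\frac{\kappa A(t)}t+F\Big).$$
The chain rule gives
$$\bD\Psi\ls\big(A(t)+at\big)\frac\kappa t-a\ls-F.$$
On $\partial D\cap\partial\Omega$ we have $G=0\ls\Psi$. On $\partial D\cap\Omega$ we have $\delta\ls\rho=t$, so $G\ls M(t)\ls\Psi$. By (P1), $G\ls\Psi$ on $D$. In particular,
$$G(x)\ls A(t)\,t\big(\tfrac12+\eps\big)+\frac{at^2}2=\frac t2\Big((1+2\eps+2\kappa)A(t)+2Ft\Big).$$
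This proves \eqref{eq-step}.

Iterating along $t_i=2^{-i}r$, we get
$$A(t_j)\ls\big(A(r)+4Fr\big)\exp\Big(4\sum_{i<j}\kappa(t_i)\Big).$$
Since $\eps$ is non-decreasing and at most $1$,
$$\sum_{i<j}\big(\eps(t_i)+t_i\big)\ls1+2R+\frac1{\log2}\int_{t_j}^r\frac{\eps(\tau)}\tau d\tau.$$
Finally, $A(t)\ls2A(t_j)$ for $t_{j+1}<t\ls t_j$.
\end{proof}

Metric balls need not be regular for the Dirichlet problem. As in \cite{LZZ26}, we therefore use the sets
$$V_r(\xi):=\big\{x\in\Omega:\ d\big(x,X\setminus B_r(\xi)\big)>r/4\big\},\qquad\xi\in\partial\Omega.$$
They satisfy $\Omega\cap B_{r/2}(\xi)\subset V_r(\xi)$ and $\overline{V_r(\xi)}\subset B_r(\xi)$.

\begin{lemma}\label{lem-h}
For $\xi\in\partial\Omega$ and $r\ls R$ there is a non-negative $h\in C(\overline{V_r(\xi)})$, harmonic in $V_r(\xi)$, such that $h=1$ on $\Omega\cap\partial V_r(\xi)$ and
$$h\ls C\Lambda(t,r)\frac tr\quad{\rm on}\ \ V_r(\xi)\cap B_t(\xi),\qquad 0<t\ls r.$$
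\end{lemma}

\begin{proof}
Write $V=V_r(\xi)$. A point $x\in\Omega\cap\partial V$ is at distance $r/4$ from some $z\notin B_r(\xi)$. Hence $d(x,\xi)\gs3r/4$, and $B_{r/4}(z)$ is an exterior ball for $V$ at $x$. So $V$ satisfies the exterior density condition.

Put $q:=4d_\xi^2/r^2$, and let $h$ be given by (P4) with boundary values $\min\{1,q\}$. Then $0\ls h\ls1$, and $h=1$ on $\Omega\cap\partial V$. By (P5), $\bD q\ls C/r^2$ on $\Omega$.

For $\sigma>0$, the function $G:=(h-q-\sigma)^+$ has compact support in $V$. Extended by zero, it satisfies the hypotheses of Lemma \ref{lem-barrier} with $F=C/r^2$, and $G\ls1$. Letting $\sigma\to0$, we obtain $h\ls4t^2/r^2+C\Lambda(t,r)t/r$ on $V\cap B_t(\xi)$.
\end{proof}

\subsection{Boundary regularity for harmonic maps}

\begin{proposition}\label{prop-growth}
Let $u\in C(\overline\Omega,Y)$ be locally harmonic in $\Omega$. Let $w\in Lip(\overline\Omega,Y)$ agree with $u$ on $\partial\Omega$. Then, for $\xi\in\partial\Omega$ and $0<t\ls2\diam\Omega$,
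\begin{equation}\label{eq-growth}
\sup_{\Omega\cap B_t(\xi)}d_Y(u,w)\ls Ct\int_t^R\beta_w(\xi,s)\Lambda(t,s)\frac{ds}s.
\end{equation}
\end{proposition}

\begin{proof}
Put $r_j:=2^{-j-1}R$ and $\Omega_j:=\Omega\cap B_{r_j}(\xi)$, so that $\Omega_0=\Omega$. Put $V_0:=\Omega$. For $j\gs1$, put $V_j:=V_{r_j}(\xi)$, and let $h_j$ be the function of Lemma \ref{lem-h} on $V_j$. Then $\Omega_{j+1}\subset V_j\subset\Omega_j$.

Take any $\eta_j>r_j\beta_w(\xi,r_j)$, and choose a locally harmonic map $v_j$ on $\Omega_j$ with $d_Y(w,v_j)\ls\eta_j$. By Lemma \ref{lem-sub}, $g_j:=d_Y(u,v_j)$ is subharmonic on $\Omega_j$. Since $u=w$ on $\partial\Omega$, we have $\limsup g_j\ls\eta_j$ at the points of $\partial\Omega\cap\partial\Omega_j$. We claim that
\begin{equation}\label{eq-claim}
g_j\ls\eta_j+S_j\quad{\rm on}\ V_j,\qquad{\rm where}\quad S_j:=2\sum_{i=1}^j\eta_{i-1}h_i.
\end{equation}

For $j=0$ this is (P1). Assume \eqref{eq-claim} for $j-1$. On $\Omega_j\subset V_{j-1}$, the triangle inequality gives
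\begin{equation}\label{eq-tri}
g_j\ls g_{j-1}+\eta_{j-1}+\eta_j\ls\eta_j+S_{j-1}+2\eta_{j-1}.
\end{equation}
The function $g_j-\eta_j-S_j$ is subharmonic on $V_j$. On $\Omega\cap\partial V_j$ it is non-positive, by \eqref{eq-tri} and $h_j=1$. At the points of $\partial\Omega\cap\partial V_j$ its upper limit is non-positive, because $S_j\gs0$. So (P1) proves the claim.

Choose $j\gs0$ with $r_{j+2}<t\ls r_{j+1}$. Then $\Omega\cap B_t(\xi)\subset V_j$. On this set, \eqref{eq-claim} and Lemma \ref{lem-h} give
$$d_Y(u,w)\ls2\eta_j+S_j\ls Ct\sum_{i=0}^j\frac{\eta_i}{r_i}\Lambda(t,r_i).$$
Let $\eta_i$ decrease to $r_i\beta_w(\xi,r_i)$. The function $s\mapsto s\beta_w(\xi,s)$ is non-decreasing, so $\beta_w(\xi,r_i)\ls2\beta_w(\xi,s)$ for $s\in[r_i,2r_i]$. The sum is therefore at most a constant times the integral in \eqref{eq-growth}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
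By Theorem \ref{thm-ZZ}(A), $u$ is continuous on $\overline\Omega$ and equals $w$ on $\partial\Omega$. Let $\xi$ be a nearest boundary point to $x\in\Omega$, and write $\delta=\delta(x)$. Since $B_{\delta/2}(x)\subset\Omega\cap B_{2\delta}(\xi)$, the estimate \eqref{eq-int} with $P=w(x)$ gives
\begin{equation}\label{eq-local}
{\rm Lip}\big(u|_{B_{\delta/4}(x)}\big)\ls CL+\frac C\delta\sup_{\Omega\cap B_{2\delta}(\xi)}d_Y(u,w).
\end{equation}
Together with \eqref{eq-growth}, this proves (A).

For (B), we may use $\tilde w$ in place of $w$ in \eqref{eq-growth} and \eqref{eq-local}. The function $\Lambda$ is now bounded. With $\tilde L:={\rm Lip}(\tilde w)+[\tilde w]$, we obtain
$$d_Y\big(u(x),\tilde w(x)\big)\ls C\tilde L\,\delta(x),\qquad{\rm Lip}\big(u|_{B_{\delta(x)/4}(x)}\big)\ls C\tilde L.$$
Let $x,y\in\Omega$. If $d(x,y)<\delta(x)/4$, the second estimate applies. Otherwise $\delta(x),\delta(y)\ls5d(x,y)$, and the first estimate gives
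$$d_Y\big(u(x),u(y)\big)\ls C\tilde L\big(\delta(x)+\delta(y)\big)+\tilde Ld(x,y)\ls C\tilde Ld(x,y).$$
Conversely, if $u$ is Lipschitz on $\overline\Omega$, then $\tilde w=u$ has $[\tilde w]=0$.
\end{proof}

If we only know that $\eps(t)\to0$, then $\Lambda(t,R)=O(t^{-\gamma})$ for every $\gamma>0$. So the right side of \eqref{eq-growth} is $O(t^\alpha)$ for every $\alpha<1$. The same two cases then give the H\"older estimate stated in Remark \ref{rem-main}.

\begin{proof}[Proof of Corollary \ref{cor-tension}]
Here constants may depend also on $w$, $f$, $U$ and $X$. Let $B=B_s(z)$ be a small ball near $\partial\Omega$. Let $v$ be the harmonic map on $B$ with data $w$, and put $g:=d_Y(w,v)$ and $\Gamma:=E_B(w)-E_B(v)$. By (P3) and Lemma \ref{lem-sub}(2),
\begin{equation}\label{eq-gap}
\int_Bg^2d\meas\ls Cs^2\Gamma.
\end{equation}
In case (ii), we have $\Gamma\ls2\|f\|_{L^2(B)}\|g\|_{L^2(B)}$. Hence
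$$\Gamma\ls Cs^2\int_Bf^2d\meas\ls Cs^{2-2N/p}\meas(B),$$
which is (i) with $\omega(s)=Cs^{1-N/p}$. In case (i), \eqref{eq-gap} and Lemma \ref{lem-sup} give $\beta_w(\xi,r)\ls C\omega(2r)$ for all $\xi\in\partial\Omega$ and all small $r$. Now apply Theorem \ref{thm-main}(B).
\end{proof}

\section{Kellogg's theorem for $CAT(0)$ targets}\label{sec-kellogg}

In this section $X=\R^n$. We recall two facts from \cite[Sections 1.9 and 2.3]{KS93}. A Sobolev map $v$ has a representative which is absolutely continuous on almost every line in a given coordinate direction. Its energy density is $e_v=\sum_i|\partial_iv|^2$, where $|\partial_iv|$ is the metric speed along the lines in the $i$-th direction.

\subsection{Maps with small second differences}

A curve $c$ in $Y$ is called \emph{$\sigma$-straight} if
$$d_Y\big(c(t),\midp(c(t-h),c(t+h))\big)\ls\sigma h$$
whenever $[t-h,t+h]$ lies in its interval of definition.

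In a Hilbert space, the left side of \eqref{eq-excess} below is four times the square of the distance from $c(t)$ to the midpoint. In a tree it can be linear in that distance. Straightness at all smaller scales restores the quadratic bound.

\begin{lemma}\label{lem-curve}
If $c:[t-h,t+h]\to Y$ is $\sigma$-straight, then
\begin{equation}\label{eq-excess}
2d_Y^2\big(c(t-h),c(t)\big)+2d_Y^2\big(c(t),c(t+h)\big)-d_Y^2\big(c(t-h),c(t+h)\big)\ls48\sigma^2h^2.
\end{equation}
\end{lemma}

\begin{proof}
Put $P=c(t)$, $a_0=c(t-h)$, $b_0=c(t+h)$ and $h_j=2^{-j}h$. Define
$$a_{j+1}=\midp(P,a_j),\qquad b_{j+1}=\midp(P,b_j),\qquad m_j=\midp(a_j,b_j).$$
Straightness on $[t,t+h_j]$ and convexity give
$$d_Y\big(c(t+h_{j+1}),b_{j+1}\big)\ls\sigma h_{j+1}+\tfrac12d_Y\big(c(t+h_j),b_j\big).$$
By induction, $d_Y(c(t+h_j),b_j)\ls j\sigma h_j$. Likewise $d_Y(c(t-h_j),a_j)\ls j\sigma h_j$. Straightness on $[t-h_j,t+h_j]$ and convexity now give
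$$\mu_j:=d_Y(P,m_j)\ls(j+1)\sigma h_j.$$

Put $\Sigma_j:=d_Y^2(P,a_j)+d_Y^2(P,b_j)$ and $q_j:=2\Sigma_j-d_Y^2(a_j,b_j)$. We must estimate $q_0$. By \eqref{eq-cat},
$$d_Y^2(m_j,a_{j+1})\ls\tfrac12\mu_j^2+\tfrac18d_Y^2(a_j,b_j)-\tfrac14d_Y^2(P,a_j),$$
and the same holds with $a$ and $b$ interchanged. Therefore
$$d_Y^2(a_{j+1},b_{j+1})\ls2d_Y^2(m_j,a_{j+1})+2d_Y^2(m_j,b_{j+1})\ls2\mu_j^2+\tfrac12d_Y^2(a_j,b_j)-\tfrac12\Sigma_j.$$
Since $\Sigma_{j+1}=\Sigma_j/4$, this says that $q_j\ls2q_{j+1}+4\mu_j^2$. Also $2^jq_j\ls2^{1-j}\Sigma_0\to0$. Hence
$$q_0\ls4\sum_{j\gs0}2^j\mu_j^2\ls4\sigma^2h^2\sum_{j\gs0}(j+1)^22^{-j}=48\sigma^2h^2.\qedhere$$
\end{proof}

\begin{proposition}\label{prop-whitney}
Let $Q=(0,1)^n$ and $\sigma>0$. Let $w:\overline Q\to Y$ be $L$-Lipschitz, and $\sigma$-straight on every segment parallel to a coordinate axis. Then there is a harmonic map $v$ on $Q$ such that
$$\int_Qd_Y^2(w,v)\,dx\ls C_n\,\sigma^2\log\Big(e+\frac L\sigma\Big).$$
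\end{proposition}

\begin{proof}
Let $k:=\lceil2\log_2(e+L/\sigma)\rceil$ and $h:=2^{-k}$. Then $L^2h\ls\sigma^2$ and $Lh\ls\sigma$. For a fixed direction $i$, we write points as $(\hat x,\tau)$, where $\tau=x_i$ and $\hat x\in[0,1]^{n-1}$.

\emph{Step 1: discrete energies.} For $l\gs0$ put
$$D_l(\hat x):=2^l\sum_{m=0}^{2^l-1}d_Y^2\big(w(\hat x,m2^{-l}),w(\hat x,(m+1)2^{-l})\big).$$
Apply Lemma \ref{lem-curve} on each of the $2^l$ intervals. This gives $D_{l+1}-D_l\ls4^l\cdot48\sigma^24^{-l-1}=12\sigma^2$. Hence
\begin{equation}\label{eq-discrete}
D_k(\hat x)\ls d_Y^2\big(w(\hat x,0),w(\hat x,1)\big)+12k\sigma^2.
\end{equation}

\emph{Step 2: interpolation.} Define $w'=w$ on $h\mathbb Z^n\cap\overline Q$. Extend $w'$ to $\overline Q$ by geodesic interpolation, first in the variable $x_1$, then in $x_2$, and so on. Let $\lambda_p$, for $p\in h\mathbb Z^{n-1}\cap[0,1]^{n-1}$, be the multilinear hat functions of the grid. They are non-negative and sum to $1$. For $\tau,\tau'\in[mh,(m+1)h]$ we have
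\begin{equation}\label{eq-interp}
\frac{d_Y^2\big(w'(\hat x,\tau),w'(\hat x,\tau')\big)}{|\tau-\tau'|^2}\ls\sum_p\lambda_p(\hat x)\frac{d_Y^2\big(w(p,mh),w(p,(m+1)h)\big)}{h^2}.
\end{equation}
Indeed, convexity of the squared distance in the variables $x_n,\dots,x_{i+1}$ reduces this to the case where those variables lie in $h\mathbb Z$. In that case $w'$ is a geodesic in $\tau$, so we may take $\tau$ and $\tau'$ to be the endpoints of the interval. Convexity in $x_{i-1},\dots,x_1$ then gives \eqref{eq-interp}.

In particular $w'$ is $C_nL$-Lipschitz, and $d_Y(w,w')\ls C_nLh\ls C_n\sigma$. If $\lambda_p(\hat x)\neq0$, then $|p-\hat x|\ls C_nh$, and therefore
$$d_Y^2\big(w(p,0),w(p,1)\big)\ls d_Y^2\big(w'(\hat x,0),w'(\hat x,1)\big)+C_nL^2h.$$
Integrating \eqref{eq-interp} and using \eqref{eq-discrete}, we obtain
\begin{equation}\label{eq-upper}
\int_Q|\partial_iw'|^2dx\ls\int\sum_p\lambda_p(\hat x)D_k(p)\,d\hat x\ls\int d_Y^2\big(w'(\hat x,0),w'(\hat x,1)\big)d\hat x+C_nk\sigma^2.
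\end{equation}

\emph{Step 3: harmonic replacement.} Let $v$ be the harmonic map on $Q$ with data $w'$. Since $d_Y(v,w')\in W^{1,2}_0(Q)$, for almost every $\hat x$ the curve $v(\hat x,\cdot)$ joins $w'(\hat x,0)$ to $w'(\hat x,1)$. Hence
$$\int_Q|\partial_iv|^2dx\gs\int d_Y^2\big(w'(\hat x,0),w'(\hat x,1)\big)d\hat x.$$
Subtract this from \eqref{eq-upper} and sum over $i$. We get $E_Q(w')-E_Q(v)\ls C_nk\sigma^2$. Lemma \ref{lem-sub}(2) and the Poincar\'e inequality give $\int_Qd_Y^2(w',v)\,dx\ls C_nk\sigma^2$. Since $d_Y(w,w')\ls C_n\sigma$, the proof is complete.
\end{proof}

\begin{corollary}\label{cor-whitney}
Let $w\in C^{1,\omega}(B_{4\sqrt nr}(\xi),Y)$ with constant $A$. Then there is a locally harmonic map $v$ on $B_r(\xi)$ with $d_Y(w,v)\ls C_nAr\,\omega^*(r)$.
\end{corollary}

\begin{proof}
Let $z\in B_r(\xi)$ and $s\ls2r$. On the cube with center $z$ and side $2s$, the map $w$ is $A$-Lipschitz, and it is $2A\omega(4r)$-straight on segments. Rescale the cube and the target by the same factor, and apply Proposition \ref{prop-whitney}. This gives the hypothesis of Lemma \ref{lem-sup} with $\sigma=C_nA\omega^*(4r)$. In $\R^n$ that lemma holds for all $r$, by scaling. Finally, $\omega^*(4r)\ls4\omega^*(r)$ by the concavity of $\omega$.
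\end{proof}

\subsection{Lipschitz regularity}

From now on, constants may depend on $\Omega$, $\omega$ and $\varphi$.

\begin{proof}[Proof of Theorem \ref{thm-kellogg}(A)]
We first find an exterior modulus. Let $\nu$ be the inner unit normal at $\xi\in\partial\Omega$. There is a constant $A$, independent of $\xi$, such that
$$\ip{x-\xi}{\nu}\gs-A|x-\xi|\,\omega(|x-\xi|),\qquad x\in\Omega.$$
For small $t$ put $\eps=4A\omega(t)\ls1$, $s=t/\eps$ and $y=\xi-(s+t\eps)\nu$. Let $x\in\Omega$ and $\varrho=|x-\xi|$. By concavity, $\omega(\varrho)\ls\omega(t)\max\{1,\varrho/t\}$. Hence
$$|x-y|^2\gs\varrho^2+s^2+2t^2-4sA\varrho\,\omega(\varrho)\gs\varrho^2+s^2+2t^2-\max\{t\varrho,\varrho^2\}\gs s^2.$$
So $4A\omega$ is an exterior modulus. It is a Dini function, since $\omega\ls\omega^*$.

Next we extend the data. Let $f$ be a $C^{1,\omega}$ defining function of $\Omega$, and let $Z$ be a smooth vector field transverse to $\partial\Omega$. By the implicit function theorem, the equation $f(x+\tau Z(x))=0$ has a $C^{1,\omega}$ solution $\tau(x)$ near $\partial\Omega$ which vanishes on $\partial\Omega$. Then $\pi(x):=x+\tau(x)Z(x)$ is a $C^{1,\omega}$ retraction of a neighborhood $U$ onto $\partial\Omega$.

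For $x,y,z$ in a small ball centered on $\partial\Omega$,
$$\Big|\pi(z)-\frac{\pi(x)+\pi(y)}2\Big|\ls C\Big(|x-y|\,\omega(|x-y|)+\Big|z-\frac{x+y}2\Big|\Big).$$
So $\varphi\circ\pi$ is of class $C^{1,\omega}$ on such balls, with a uniform constant.

Fix $P\in Y$ and a Lipschitz function $\chi:\R^n\to[0,1]$ which is compactly supported in $U$ and equals $1$ near $\partial\Omega$. Let $w(x)$ be the point at the fraction $\chi(x)$ of the geodesic from $P$ to $\varphi(\pi(x))$, and let $w=P$ outside $U$. Then $w$ is a Lipschitz extension of $\varphi$. By Corollary \ref{cor-whitney}, $\beta_w(\xi,r)\ls C\omega^*(r)$ for all $\xi\in\partial\Omega$ and all small $r$. Now \eqref{eq-dinistar} and Theorem \ref{thm-main}(B) show that $u$ is Lipschitz on $\overline\Omega$.
\end{proof}

\subsection{Differentiability at the boundary}

Assume that $\xi=0$ and that the inner normal at $0$ is the last coordinate vector $\mathbf e_n$. Write $\Omega(r):=\Omega\cap B_r(0)$.

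We need two classical results on harmonic functions. First, in a $C^{1,\rm Dini}$ domain the Green function is $C^1$ up to the boundary away from its pole, and its normal derivative does not vanish \cite{Wid67,LXZ19}. A multiple of it gives a positive harmonic function $H$ on some $\Omega(r_0)$, which vanishes on $\partial\Omega$ and satisfies $H(x)=x_n+o(|x|)$.

Second, the boundary Harnack principle in Lipschitz domains \cite{JK82} compares $H/r$ with harmonic measures at the scale $r$. With the maximum principle, it gives the following for small $r$ and for $f$ subharmonic on $\Omega(r)$.

\begin{enumerate}
\item[(H1)] If $f\ls1$, and $\limsup f\ls0$ on $\partial\Omega$, then $f\ls CH/r$ on $\Omega(r/2)$.
\item[(H2)] If $f\ls0$, and $f\ls-1$ on $B_{r/4}(r\mathbf e_n/2)$, then $f\ls-cH/r$ on $\Omega(r/2)$, where $c>0$.
\end{enumerate}

For $\theta\in\R^n$ with $\theta_n>0$, let $\pi_\theta$ be the projection of a neighborhood of $0$ onto $\partial\Omega$ in the direction $\theta$. It is of class $C^{1,\omega}$.

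\begin{lemma}\label{lem-normal}
There is a number $a(\theta)\gs0$ such that
$$d_Y\big(u(x),u(\pi_\theta(x))\big)=a(\theta)x_n+o(|x|)\qquad{\rm as}\ \ x\to0\ \ {\rm in}\ \ \overline\Omega.$$
\end{lemma}

\begin{proof}
Put $w:=\varphi\circ\pi_\theta$, $r_j:=2^{-j}$ and $\Omega_j:=\Omega(r_j)$, for large $j$. As above, $w$ is of class $C^{1,\omega}$ near $0$. Corollary \ref{cor-whitney} gives locally harmonic maps $v_j$ on $\Omega_j$ with
$$d_Y(w,v_j)\ls\eta_j:=Cr_j\,\omega^*(r_j),\qquad \sum_j\eta_j/r_j<\infty.$$
The functions $g_j:=d_Y(u,v_j)$ are bounded and subharmonic, and $\limsup g_j\ls\eta_j$ on $\partial\Omega$. Let $a_j$ be the least number $b\gs0$ such that
$$g_j\ls\eta_j+bH\quad{\rm on}\ \Omega_{j+1}.$$
It is finite by (H1).

Suppose that $i>j$, $b\gs0$, and $g_j\ls\eta_j+bH$ on $\Omega_i$. Then $g_i-\eta_i-bH\ls2\eta_j$ on $\Omega_i$, by the triangle inequality. So (H1) gives
\begin{equation}\label{eq-aj}
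a_i\ls b+C\eta_j/r_i.
\end{equation}
In particular $a_{j+1}\ls a_j+C\eta_j/r_j$. Hence $a_j$ converges to a limit $a\gs0$.

By Theorem \ref{thm-kellogg}(A), the functions $\gamma_j(x):=r_j^{-1}d_Y(u(r_jx),w(r_jx))$ are uniformly Lipschitz, and they vanish at $0$. Let $\gamma$ be a subsequential uniform limit on the half ball $B_{1/2}^+$. It suffices to show that $\gamma=ax_n$.

The function $\gamma_j$ differs from $r_j^{-1}g_j(r_j\,\cdot)$ by at most $\eta_j/r_j$. So $\gamma$ is subharmonic, and $0\ls\gamma\ls ax_n$. Suppose that $\gamma\not\equiv ax_n$. Then $a>0$, and $\gamma<ax_n$ throughout $B^+_{1/2}$ by the strong maximum principle. Hence there is $c_1>0$ such that, for infinitely many $j$,
$$g_j-\eta_j-a_jH\ls-c_1r_j\quad{\rm on}\ B_{r_j/8}(r_j\mathbf e_n/4).$$
The left side is subharmonic and non-positive on $\Omega_{j+1}$. By (H2), there is $c_2\in(0,a/2)$ such that $g_j\ls\eta_j+(a_j-c_2)H$ on $\Omega_{j+2}$ for these $j$. Now \eqref{eq-aj} gives $a_{j+2}\ls a_j-c_2+C\eta_j/r_j$ for infinitely many $j$. This contradicts the convergence of $a_j$.
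\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-kellogg}(B)]
The pseudometrics $d_t(x,y):=t^{-1}d_Y(u(tx),u(ty))$ on $t^{-1}\overline\Omega$ are uniformly Lipschitz. Let $d_0$ be a locally uniform limit along a sequence $t\to0$. It is a Lipschitz pseudometric on the half space $\{x_n\gs0\}$.

Fix $\theta$ with $\theta_n>0$, and put $b:=a(\theta)\theta_n$. By Lemma \ref{lem-normal},
\begin{equation}\label{eq-ray}
d_0(p,p+s\theta)=bs\qquad{\rm for}\ \ p_n=0,\ s\gs0.
\end{equation}
Translates of $u$ are locally harmonic. So by Lemma \ref{lem-sub}, the function $x\mapsto d_0(x,x+s\theta)$ is subharmonic on $\{x_n>0\}$. It is bounded, and it equals $bs$ on the boundary. The maximum principle for bounded subharmonic functions on a half space gives $d_0(x,x+s\theta)\ls bs$.

For the reverse inequality, write $x=p+\tau\theta$ with $p_n=0$. By \eqref{eq-ray} and the triangle inequality,
$$d_0(x,x+s\theta)\gs b(\tau+s)-b\tau=bs.$$

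Thus $d_0(x,x+s\theta)=s\,a(\theta)\theta_n$ whenever $\theta_n>0$. By symmetry and continuity, this determines $d_0$ completely, so $d_0$ does not depend on the sequence. It also shows that $d_0$ is translation invariant and homogeneous. Hence $d_0(x,y)=|x-y|_\xi$ for a seminorm $|\cdot|_\xi$, and $d_t\to d_0$ locally uniformly. This is the asserted expansion.

Finally, for any four points in a $CAT(0)$ space, the sum of the squares of the two diagonals is at most the sum of the squares of the four sides. Passing to the limit,
$$|x+y|_\xi^2+|x-y|_\xi^2\ls2|x|_\xi^2+2|y|_\xi^2.$$
Replacing $(x,y)$ by $(x+y,x-y)$ gives the opposite inequality. So the seminorm satisfies the parallelogram law, and it is Euclidean.
\end{proof}

\end{document}
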